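\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[equation]{Remark}
\newtheorem{Example}[equation]{Example}
\def\k{\Bbbk}
\newcommand{\Sy}{\mathfrak{S}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\St}{\mathrm{St}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[Endomorphisms of Specht modules]{On scalar and non-scalar endomorphisms of Specht modules in characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In characteristic $2$, we show that a Specht module has only scalar endomorphisms whenever the residues of the removable nodes of its partition change exactly once. It follows that the same holds whenever the $2$-quotient has an empty component. For $2$-separated partitions, and so throughout the Rouquier blocks, we prove the converse of the latter statement by identifying the endomorphism algebra with that of a tensor product of a Weyl module and an induced module. Finally, we determine the endomorphism algebra and the decomposability of $\Sp(a,m-1,\ldots,2,1^b)$ for all values of the parameters.
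\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\k$ is an algebraically closed field of characteristic $2$, and $\Sp(\lambda)$ is the Specht module for the symmetric group $\Sy_r$ labelled by a partition $\lambda$ of $r$. A theorem of James gives $\End\Sp(\lambda)=\k$ if $\lambda$ is $2$-regular \cite[Corollary 13.17]{J}, and by duality also if the transpose $\lambda'$ is $2$-regular. For other partitions the endomorphism algebra can be large and the module can decompose.

Murphy settled the case of hooks \cite{M}, and Dodge and Fayers found decomposable Specht modules labelled by $(a,3,1^b)$ \cite{DF}. The work closest to ours concerns the partitions
\[
\lambda=(a,m-1,m-2,\ldots,2,1^b),\qquad a\geq m\geq2,\quad b\geq1 .
\]
Donkin and Geranios decomposed $\Sp(\lambda)$ when $a-m$ is even and $b$ is odd \cite{DG}. Geranios and Higgins proved that $\End\Sp(\lambda)=\k$ when $a-m\equiv b\pmod 2$ \cite{GH}. Neither result covers the case in which $m\geq3$, $a-m$ is odd and $b$ is even. In related directions, Higgins computed the dimensions of the homomorphism spaces between hook Specht modules \cite{Hi}, and Hemmer showed that only hooks can give a trivial summand \cite{He}. For the Hecke algebra over $\mathbb C$ at $q=-1$, Bessenrodt, Bowman and Sutton proved that the Specht modules of $2$-separated partitions are semisimple, with Littlewood--Richardson multiplicities \cite{BBS}.

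In this paper we extend the theorem of Geranios and Higgins in three ways. First, we remove the restriction on the shape. We prove that $\End\Sp(\lambda)=\k$ for \emph{every} partition whose removable nodes, read from top to bottom, change residue exactly once (Theorem~\ref{thm.word}). The partitions of \cite{GH} have this property. As a consequence, $\End\Sp(\lambda)=\k$ whenever the $2$-quotient of $\lambda$ has an empty component (Corollary~\ref{cor.quot}).

Secondly, we show that this is the best possible condition on the $2$-quotient. For the $2$-separated partition $\lambda$ built from a staircase and partitions $\sigma,\tau$, we obtain an isomorphism of algebras
\[
\End\Sp(\lambda)\cong\End_{\GL(E)}\bigl(\Delta(\sigma')\otimes\nabla(\tau')\bigr)
\]
(Theorem~\ref{thm.sep}). This algebra is one-dimensional if and only if $\sigma$ or $\tau$ is empty. The result applies to all but finitely many partitions of each $2$-weight.

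Thirdly, we remove the parity condition. For $\lambda=(a,m-1,\ldots,2,1^b)$ we show that
\[
\dim\End\Sp(\lambda)=\begin{cases}1&\text{if }a-m\equiv b\pmod2,\\ 1+\lfloor\min(a-m+1,b)/2\rfloor&\text{otherwise,}\end{cases}
\]
and we determine the algebra itself (Theorem~\ref{thm.family}). In the case left open by \cite{DG,GH}, it is local and its radical has square zero. These Specht modules are therefore indecomposable, although their endomorphism algebras have unbounded dimension.

We do not classify all partitions with $\End\Sp(\lambda)=\k$. The parity condition of \cite{GH} can be written as $\lambda_1\not\equiv\lambda_1'\pmod2$, and one might hope that this alone suffices for arbitrary $\lambda$. Example~\ref{ex} shows that it does not.

Section~\ref{sec.prel} collects the results that we quote. In Section~\ref{sec.scalar} we restate the matrix description of endomorphisms from \cite{GH} and prove that an endomorphism preserving a step of the branching filtration is scalar. Section~\ref{sec.sep} treats $2$-separated partitions by means of the Steinberg module. It builds on the idea, due to \cite{DG}, of comparing a Specht module with a block component of a permutation module with few rows. Both sections are used in Section~\ref{sec.family}, which deals with $(a,m-1,\ldots,2,1^b)$.

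\section{Preliminaries}\label{sec.prel}

\subsection{Combinatorics}\label{sub.comb}

We write $\ell(\lambda)$ for the number of parts of $\lambda$, and $\lambda_{\leq l}$ and $\lambda_{>l}$ for the partitions formed by its first $l$ rows and by the remaining rows. The \emph{residue} of the node $(k,l)$ is $l-k$ modulo $2$. The \emph{residue word} of $\lambda$ lists the residues of its removable nodes from top to bottom. The $2$-cores are the staircases $\delta_m=(m,m-1,\ldots,1)$, with $\delta_0=\delta_{-1}=\varnothing$. Two partitions have the same $2$-core if and only if they have the same excess of $0$-nodes over $1$-nodes.

Let $\sigma,\tau$ be partitions with $\ell(\sigma)+\ell(\tau)\leq m+1$. We write $\lambda(m;\sigma,\tau)$ for the partition obtained from $\delta_m$ by adding $2\sigma_l$ nodes to row $l$ and $2\tau_l$ nodes to column $l$, for all $l$. Such partitions are called \emph{$2$-separated}. This one has $2$-core $\delta_m$ and weight $w=|\sigma|+|\tau|$, and its $2$-quotient has components $\sigma$ and $\tau'$. In a \emph{Rouquier block}, that is, when $w\leq m+1$, every partition is $2$-separated \cite[\S3.5]{FL}.

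Choose $p\geq\ell(\sigma)$ and $q\geq\ell(\tau)$ with $p+q=m+1$. Then $\lambda=\lambda(m;\sigma,\tau)$ satisfies $\lambda_{>l}=\lambda(m-l;\sigma_{>l},\tau)$ for $l\leq p$. It has exactly $m+1$ addable nodes of residue $m$, one in each of the first $p$ rows and one in each of the first $q$ columns. The only other possible addable node is $(p+1,q+1)$.

\subsection{Representations of symmetric groups}\label{sub.sym}

We follow \cite{J}. The permutation module $M(\alpha)$ has as basis the functions $\mathbf i$ on $\{1,\ldots,r\}$ that take each value $l$ exactly $\alpha_l$ times; these are the tabloids. The module $\Sp(\lambda)\subseteq M(\lambda)$ is spanned by the polytabloids $e_t$. In characteristic $2$ we have $\Sp(\lambda)^*\cong\Sp(\lambda')$, and there is a surjection $M(\lambda')\to\Sp(\lambda)$ sending the function that records the columns of $t$ to $e_t$. Blocks are labelled by $2$-cores, and $\pr_m$ denotes projection onto the block with core $\delta_m$.

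The restriction of $\Sp(\lambda)$ to $\Sy_{r-1}$ has a Specht filtration with one section for each removable node. The highest node gives a submodule and the lowest a quotient \cite[9.3]{J}. The term of this filtration that accounts for the removable nodes in the first $s$ rows is
\[
\Sp(\lambda)_s=\Sp(\lambda)\cap\operatorname{span}\{\mathbf j\mid\mathbf j(r)\leq s\}.
\]
The module induced to $\Sy_{r+1}$ has one section for each addable node. Here the highest node gives a quotient and the lowest a submodule \cite[17.14]{J}.

Let $L_r=\sum_{l<r}(l,r)$. For a residue $j$, the functor $e_j$ takes the generalised $j$-eigenspace of $L_r$, and $f_j$ is the corresponding summand of induction. These functors are exact and biadjoint, and they select the sections above that belong to nodes of residue $j$ \cite{K}. Right multiplication by $L_{r+1}-j$ defines a natural endomorphism $\xi$ of $f_jW$ for $\k\Sy_r$-modules $W$. Suppose that $e_jW=0$ and that $W$ lies in a block whose partitions have $d$ more addable than removable $j$-nodes. By \cite[Theorem 5.27, \S7.1]{CR}, the maps $W\to e_jf_jW$ adjoint to $1,\xi,\ldots,\xi^{d-1}$ give an isomorphism $W^{\oplus d}\cong e_jf_jW$. Hence the map
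\begin{equation}\label{eq.CR}
(\End W)^{\oplus d}\to\End(f_jW),\qquad(\phi_l)\mapsto\sum_{l=0}^{d-1}\xi^lf_j(\phi_l),
\end{equation}
is bijective.

\subsection{Representations of general linear groups}\label{sub.GL}

Let $G=\GL(V)$ with $\dim V=l$, and let $U$ and $U^-$ be its upper and lower unitriangular subgroups. We write $\Delta(\nu)$, $\nabla(\nu)$ and $T(\nu)$ for the Weyl, induced and indecomposable tilting modules, $\chi(\nu)$ for the Weyl character, and $X^F$ for the Frobenius twist of $X$. Put $\delta=(l-1,\ldots,1,0)$ and $\St=\nabla(\delta)$. The \emph{type} of a weight $\nu$ is the number of odd entries of $\nu+\delta$. By the linkage principle, a $G$-module is the direct sum of its components of the various types. The partitions of type $0$ are the $\delta+2\mu$ with $\mu$ a partition. They are also the partitions with at most $l$ parts and core $\delta_{l-1}$. We use the following facts.

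\begin{enumerate}
\item[(G1)] The functor $X\mapsto\St\otimes X^F$ is an equivalence from $G$-modules to $G$-modules of type $0$. It sends $\nabla(\mu)$ to $\nabla(\delta+2\mu)$ and $T(\mu)$ to $T(\delta+2\mu)$ \cite[II.3.19, II.10.5, E.9]{Jan}.
\item[(G2)] The module $V^{\otimes r}$ is tilting, and $T(\nu)$ is a summand for every $2$-regular partition $\nu$ of $r$ with at most $l$ parts \cite{D}. The map $\k\Sy_r\to\End_G(V^{\otimes r})$ is onto \cite{CP}. For a partition $\nu$, the $U$-invariants of weight $\nu$ in $V^{\otimes r}$ form $\Sp(\nu)$ \cite[17.18]{J}. Dually, the $U^-$-coinvariants of weight $\nu$ form $\Sp(\nu)^*$.
\item[(G3)] Let $\dim E\geq w$. The $G$-module $Q=\Lambda^w(V\otimes E)$ is tilting, and $T(\mu)$ is a summand for every partition $\mu$ of $w$ with at most $l$ parts. The map $\k\GL(E)\to\End_G(Q)$ is onto \cite{D,AR}. The $U^-$-coinvariants of weight $\mu$ in $Q$ form the $\GL(E)$-module $\nabla(\mu')$; this is the presentation of \cite[Theorem II.2.16]{ABW}. Dually, the $U$-invariants of weight $\mu$ form $\Delta(\mu')$.
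\end{enumerate}

In a module with a good filtration, the multiplicity of $\nabla(\nu)$ is the dimension of the space of $U$-invariants of weight $\nu$. So (G2) shows that the type $0$ component of $V^{\otimes r}$ is $\pr_{l-1}V^{\otimes r}$.

\section{One-dimensional endomorphism algebras}\label{sec.scalar}

\subsection{The matrix description}

Fix $n\geq r$. Let $\mathcal D$ be the divided power algebra of $\k^n\otimes\k^n$, with variables $y_{kl}$ and basis $y^{(A)}=\prod y_{kl}^{(a_{kl})}$ indexed by matrices $A$ of non-negative integers. The polynomial algebra in the dual variables $x_{kl}$ acts by contraction: $x^By^{(A)}=y^{(A-B)}$, read as $0$ if $A-B$ has a negative entry. Multiplication and contraction are equivariant for $\GL_n\times\GL_n$. The divided powers of the raising operators of the first factor are
\[
R_{kk'}^{(s)}=\sum_{t_1+\cdots+t_n=s}\ \prod_ly_{kl}^{(t_l)}x_{k'l}^{t_l}\qquad(k<k',\ s\geq1).
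\]
Those of the second factor, $C^{(s)}_{ll'}$, act in the same way on columns. We call $h\in\mathcal D$ \emph{maximal} if it is fixed by $U\times U$. This means that it is killed by all these operators, and it is enough to check $R^{(s)}_{k,k+1}$ and $C^{(s)}_{l,l+1}$.

Let $h=\sum h[A]y^{(A)}$ have weight $(\alpha,\beta)$, so that the matrices in its support have row sums $\alpha$ and column sums $\beta$. We regard $h$ as the homomorphism
\[
M(\alpha)\to M(\beta),\qquad\mathbf i\mapsto\sum_{\mathbf j}h[A(\mathbf i,\mathbf j)]\,\mathbf j,
\]
where $A(\mathbf i,\mathbf j)$ has entries $|\mathbf i^{-1}(k)\cap\mathbf j^{-1}(l)|$. Thus $y^{(A)}$ is the map $\rho[A]$ of \cite{GH}, and the operators $R$ and $C$ are composition with the maps called $\bar\phi$ and $\bar\psi$ there. The description of \cite[\S3.1]{GH} now reads as follows.

\begin{Lemma}[Geranios--Higgins]\label{lem.GH}
Sending $\theta$ to the composite $M(\lambda')\to\Sp(\lambda)\xrightarrow{\theta}\Sp(\lambda)\subseteq M(\lambda)$ identifies $\End\Sp(\lambda)$ with the space of maximal vectors of weight $(\lambda',\lambda)$ in $\mathcal D$.
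\end{Lemma}

There is exactly one matrix $A_0$ of zeros and ones with row sums $\lambda'$ and column sums $\lambda$. The identity of $\Sp(\lambda)$ corresponds to $y^{(A_0)}$.

\subsection{The branching filtration}

\begin{Proposition}\label{prop.rigid}
Suppose that $\lambda_s>\lambda_{s+1}>0$. An endomorphism of $\Sp(\lambda)$ that preserves $\Sp(\lambda)_s$ is a scalar.
\end{Proposition}

\begin{proof}
Let $\theta$ be such an endomorphism and $h$ its maximal vector, and put $c=\lambda_{s+1}$. If $r$ lies beyond column $c$ in a tableau $t$, then $e_t\in\Sp(\lambda)_s$. Hence every $A$ in the support of $h$ satisfies
\begin{equation}\label{eq.SE}
a_{kl}=0\qquad(k>c,\ l>s).
\end{equation}
We claim that every such $A$ also satisfies
\begin{equation}\label{eq.NW}
a_{1l}+\cdots+a_{cl}=c\qquad(l\leq s).
\end{equation}

Take a tableau $t$ whose first $c$ columns contain exactly $1,\ldots,d$. For a tabloid, let $\kappa_l$ be the number of entries at most $d$ in row $l$. By \eqref{eq.SE}, each tabloid occurring in $\theta(e_t)$ has $\kappa_l=\lambda_l$ for $l>s$, and therefore $\kappa_1+\cdots+\kappa_s=cs$. Expand $\theta(e_t)$ in standard polytabloids $e_u$. If the tabloid of $u$ is maximal in the dominance order among the $u$ that appear, then it occurs in $\theta(e_t)$ \cite[8.3]{J}. Since $u$ is standard, we have $\kappa_1\geq\cdots\geq\kappa_s\geq\kappa_{s+1}=c$, which forces $\kappa_1=c$. Consequently $\kappa_1\leq c$ for every $u$ that appears. So in each such $u$ the entries $1,\ldots,d$ lie in the first $c$ columns, and fill them. All tabloids of $e_u$ then have $\kappa_l=c$ for $l\leq s$. This proves \eqref{eq.NW}.

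Now let $k\leq c<k'$. By \eqref{eq.SE},
\[
0=R^{(1)}_{kk'}h=\sum_{l\leq s}y_{kl}x_{k'l}h .
\]
By \eqref{eq.NW} the summands have disjoint supports, so each is zero. Let $A$ be in the support of $h$ and let $l\leq s$. As $\lambda_l>c$, we have $a_{k'l}>0$ for some $k'>c$. The equation $y_{kl}x_{k'l}h=0$ then gives $(a_{kl}+1)h[A]=0$. Thus $a_{kl}$ is odd for all $k\leq c$, and \eqref{eq.NW} shows that $a_{kl}=1$. In particular $x_{11}^2h=0$.

The linear forms $x$ with $x^2h=0$ form a subspace, because the characteristic is $2$. This subspace is stable under $U\times U$, and the translates of $x_{11}$ span all linear forms. So $x_{kl}^2h=0$ for all $k,l$, and $h$ is a multiple of $y^{(A_0)}$.
\end{proof}

\begin{Theorem}\label{thm.word}
If the residue word of $\lambda$ is $0^c1^d$ or $1^c0^d$ with $c,d\geq1$, then $\End\Sp(\lambda)=\k$. In particular $\Sp(\lambda)$ is indecomposable.
\end{Theorem}

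\begin{proof}
Let the $c$th removable node lie in row $s$ and have residue $j$. Then $\Sp(\lambda)_s=e_j\Sp(\lambda)$, which every endomorphism preserves. Now apply Proposition~\ref{prop.rigid}.
\end{proof}

\begin{Remark}\label{rem.GH}
The residue word of $(a,m-1,\ldots,2,1^b)$ consists of $a-1$, then $m-2$ copies of $m+1$, then $m+b$. It changes exactly once if and only if $a-m\equiv b\pmod2$. So Theorem~\ref{thm.word} contains the main theorem of \cite{GH}.
\end{Remark}

\begin{Corollary}\label{cor.quot}
If the $2$-quotient of $\lambda$ has an empty component, then $\End\Sp(\lambda)=\k$.
\end{Corollary}

\begin{proof}
Put $\mathcal B=\{\lambda_l-l\mid l\geq1\}$. The hypothesis says that there is an integer $t$ such that an integer $z\equiv t\pmod 2$ lies in $\mathcal B$ exactly when $z<t$. Removable nodes correspond to the $z\in\mathcal B$ with $z-1\notin\mathcal B$, and the residue is $z$. Such a $z$ satisfies $z<t$ if $z\equiv t$, and $z>t$ otherwise. If both kinds occur, Theorem~\ref{thm.word} applies.

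If no such $z$ exceeds $t$, then $\max\mathcal B<t$. No two consecutive integers below $\max\mathcal B$ are then missing from $\mathcal B$, so $\lambda'$ is $2$-regular. If no such $z$ is less than $t$, then $\mathcal B$ contains all integers up to $t-2$. The non-zero parts then correspond to elements greater than $t$, no two of which are consecutive, so $\lambda$ is $2$-regular. James' theorem covers both cases.
\end{proof}

The next example shows that one change of residue cannot be replaced by an odd number of changes, which is the condition $\lambda_1\not\equiv\lambda_1'\pmod2$.

\begin{Example}\label{ex}
The partition $\lambda=(8,4,2,1,1)$ has residue word $1010$. We show that $\End\Sp(\lambda)\neq\k$. In the integral Weyl module $\Delta(8,4,2)$, with its basis of semistandard tableaux \cite[\S II.3]{ABW}, put
\begin{align*}
z={}&[1^623/2^33/45]+[1^623/2^34/35]+[1^623/2^35/34]\\
&+[1^62^2/2^234/35]+[1^62^2/2^235/34].
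\end{align*}
The raising operator $E_l$ is the sum over the rows of the operation that changes one $l+1$ to $l$, weighted by the new multiplicity of $l$ in that row. A tableau with one $l$ in row $l+1$ is straightened as follows. It equals minus the sum, over the values $c>l$ in row $l$, of the tableau in which this $l$ is exchanged with a $c$, weighted by the new multiplicity of $c$ in row $l+1$. These rules give $E_3z\equiv E_4z\equiv0\pmod2$ and
\begin{align*}
E_1z&\equiv2[1^72/2^23^2/45]\pmod4,&E_1[1^72/2^23^2/45]&=6[1^8/2^23^2/45],\\
E_2z&\equiv2[1^623/2^4/45]\pmod4,&E_2[1^623/2^4/45]&=2[1^62^2/2^4/45].
\end{align*}
So $E_lz$ and $E_l^2z/2$ vanish modulo $2$ for $l=1,2$. The remaining divided powers kill $z$ for reasons of weight. Hence $z$ gives a non-zero $U$-invariant over $\k$.

By (G3), $\Delta(8,4,2)$ is a space of invariants of the first copy of $U$ in $\Lambda(\k^n\otimes\k^n)$. This exterior algebra is the subalgebra of $\mathcal D$ spanned by the matrices of zeros and ones. Thus $z$ is a maximal vector of weight $((3,3,2,2,1^4),(6,4,2,1,1))$. Then $y_{11}^{(2)}z$ is a non-zero maximal vector of weight $(\lambda',\lambda)$, and it is not a multiple of $y^{(A_0)}$.
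\end{Example}

\section{A reduction to general linear groups}\label{sec.sep}

\subsection{Steinberg components}

Fix $m,w\geq0$ and put $r=|\delta_m|+2w$. Let $G=\GL(V)$ with $\dim V=m+1$, and let $\dim E\geq w$. By (G1) we may write
\begin{equation}\label{eq.T}
\pr_mV^{\otimes r}=\St\otimes T^F
\end{equation}
for a $G\times\Sy_r$-module $T$. By (G1) and (G2), $T$ is a tilting $G$-module whose indecomposable summands are exactly the $T(\mu)$ for partitions $\mu$ of $w$ with at most $m+1$ parts. Moreover $\k\Sy_r\to\End_G(T)$ is onto.

By (G3), the module $Q=\Lambda^w(V\otimes E)$ has the same indecomposable summands. Therefore
\[
\Theta=\Hom_G(Q,T)\otimes_{\End_G(Q)}-
\]
is a Morita equivalence from $\End_G(Q)$ to $\End_G(T)$, and evaluation is a $G$-equivariant isomorphism $\Theta(Q)\cong T$. These two algebras are quotients of $\k\GL(E)$ and $\k\Sy_r$. So $\Theta$ is an exact, fully faithful functor to $\k\Sy_r$-modules, defined on a full subcategory of $\GL(E)$-modules that contains all subquotients of $Q$.

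For $0\leq l\leq m+1$, let $G_l\subseteq G$ be the general linear group of the span $V_l$ of the last $l$ basis vectors. Let $\St_l\subseteq\St$ be the sum of the weight spaces whose first $m+1-l$ coordinates agree with those of $\delta$. It is the Steinberg module of $G_l$.

\begin{Lemma}\label{lem.stage}
The intersection of the type $0$ components of $V^{\otimes r}$ for the groups $G_{m+1},G_m,\ldots,G_q$ is $\St_q\otimes T^F$.
\end{Lemma}

\begin{proof}
By \eqref{eq.T} and induction, it is enough to show that the type $0$ component of $\St_l\otimes T^F$ for $G_{l-1}$ is $\St_{l-1}\otimes T^F$. Consider the part of $\St_l$ on which the first of the last $l$ coordinates is $l-1-d$. By the branching rule, its $G_{l-1}$-character is $\sum\chi(\delta_{l-2}+\omega)$, summed over the $\omega\in\{0,1\}^{l-1}$ with $d$ ones. These weights have type $d$. By Brauer's formula, $\chi(\nu)\operatorname{ch}T^F$ is a sum of terms $\chi(\nu+2\gamma)$, so tensoring with $T^F$ preserves the type. The part with $d=0$ is $\St_{l-1}$.
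\end{proof}

\begin{Lemma}\label{lem.Pieri}
Let $\ell(\tau)\leq q\leq l$ and $\ell(\rho)\leq l-q$. The partitions with core $\delta_l$ obtained by adding a horizontal strip to $\lambda(l-1;\rho,\tau)$ are exactly the $\lambda(l;\tilde\rho,\tau)$ for which $\tilde\rho/\rho$ is a horizontal strip.
\end{Lemma}

\begin{proof}
Let $j$ be the residue of $l-1$. The new core is $\delta_l$ if and only if the strip has $l$ more nodes of residue $j$ than of the other residue. Each row of the strip begins at an addable node and contributes at most $1$ to this excess. It contributes $1$ exactly when it has odd length and begins at a $j$-node. By \S\ref{sub.comb} there are $l$ addable $j$-nodes. So the condition is that an odd number of nodes be added at each of them, and an even number at the other addable node, if there is one.

Below row $l-q+1$, only one node fits at each addable node. The condition therefore says that each of the first $q$ columns gains one node, and that row $k$ acquires a length of the form $l+1-k+2\tilde\rho_k$ for $k\leq l-q+1$. The inequalities defining a horizontal strip become $\rho_k\leq\tilde\rho_k\leq\rho_{k-1}$.
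\end{proof}

\subsection{Separated partitions}

\begin{Theorem}\label{thm.sep}
If $\ell(\sigma)+\ell(\tau)\leq m+1$ and $|\sigma|+|\tau|=w$, then
\[
\Sp(\lambda(m;\sigma,\tau))\cong\Theta\bigl(\Delta(\sigma')\otimes\nabla(\tau')\bigr).
\]
Thus the homomorphisms between two such Specht modules are the $\GL(E)$-homomorphisms between the corresponding tensor products. In particular, there is an isomorphism of algebras
\[
\End\Sp(\lambda(m;\sigma,\tau))\cong\End_{\GL(E)}\bigl(\Delta(\sigma')\otimes\nabla(\tau')\bigr).
\]
\end{Theorem}

\begin{proof}
Put $\lambda=\lambda(m;\sigma,\tau)$ and choose $p,q$ as in \S\ref{sub.comb}. Consider the Levi subgroup $\GL_p\times G_q$, with unitriangular subgroups $U_p\subseteq\GL_p$ and $U_q^-\subseteq G_q$. For a $G$-module $X$, let $X_\tau$ be the $\GL_p$-module of $U_q^-$-coinvariants of $G_q$-weight $\tau$. Let $X_{\sigma,\tau}$ be the space of $U_p$-invariants of weight $\sigma$ in $X_\tau$. By (G3),
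\[
Q_\tau\cong\Lambda^{|\sigma|}(\k^p\otimes E)\otimes\nabla(\tau'),\qquad Q_{\sigma,\tau}\cong\Delta(\sigma')\otimes\nabla(\tau').
\]
As $\Theta$ is exact, $\Theta(Q_{\sigma,\tau})\cong T_{\sigma,\tau}$. We shall embed $\Sp(\lambda)$ in $T_{\sigma,\tau}$ and then compare dimensions.

Put $\eta=\delta_{q-1}+2\tau$, so that $\eta'=\lambda_{>p}$. In $V^{\otimes r}$, take the $U_q^-$-coinvariants of weight $(\lambda_1,\ldots,\lambda_p,\eta)$. By (G2) they form the module
\[
I=\Ind\bigl(M(\lambda_{\leq p})\boxtimes\Sp(\lambda_{>p})\bigr),
\]
and the $U_p$-invariants in $I$ form $\Ind(\Sp(\lambda_{\leq p})\boxtimes\Sp(\lambda_{>p}))$. Let $N$ be the summand of $I$ that comes from the summand $\St_q\otimes T^F$ of $V^{\otimes r}$. We describe $N$ in two ways.

First, by (G1) for $G_q$, $N$ is the $\sigma$-weight space of $T_\tau$. Since $U_p$ fixes $\St_q$ pointwise, the $U_p$-invariants in $N$ form $T_{\sigma,\tau}$.

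Secondly, the part of $V^{\otimes r}$ with first $m+1-l$ weight coordinates $\kappa$ is $\Ind(M(\kappa)\boxtimes V_l^{\otimes(r-|\kappa|)})$. Its type $0$ component for $G_l$ is obtained by applying $\pr_{l-1}$ to the second factor. So Lemma~\ref{lem.stage} gives $N=N_0$, where
\[
N_p=\Sp(\lambda_{>p}),\qquad N_{k-1}=\pr_{m+1-k}\Ind\bigl(M((\lambda_k))\boxtimes N_k\bigr).
\]

The definition of a polytabloid shows that $\Sp(\lambda)\subseteq\Ind(\Sp(\lambda_{\leq k})\boxtimes\Sp(\lambda_{>k}))$ inside $M(\lambda)$, for every $k$. Since $\lambda_{>k}$ has core $\delta_{m-k}$ for $k\leq p$, the second description gives $\Sp(\lambda)\subseteq N$. Taking $k=p$ shows that $\Sp(\lambda)$ is fixed by $U_p$. Hence
\begin{equation}\label{eq.emb}
\Sp(\lambda(m;\sigma,\tau))\hookrightarrow T_{\sigma,\tau}.
\end{equation}

The $\GL_p$-module $T_\tau$ is a summand of a sum of copies of $Q_\tau$, so it has a good filtration. In it, $\nabla(\rho)$ has multiplicity $\dim T_{\rho,\tau}$. We compute $\dim N$ from the first description, and also from the second by Pieri's rule and Lemma~\ref{lem.Pieri}. This gives
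\[
\sum_\rho K_{\rho\sigma}\dim T_{\rho,\tau}=\dim N=\sum_\rho K_{\rho\sigma}\dim\Sp(\lambda(m;\rho,\tau)).
\]
Here $\rho$ runs over the partitions of $|\sigma|$ with at most $p$ parts, and the $K_{\rho\sigma}$ are Kostka numbers. The embedding \eqref{eq.emb} holds for each $\rho$, and $K_{\sigma\sigma}=1$. So \eqref{eq.emb} is an isomorphism.
\end{proof}

\begin{Corollary}\label{cor.sep}
Let $\lambda=\lambda(m;\sigma,\tau)$, and write $c^\nu_{\sigma\tau}$ for the Littlewood--Richardson coefficients.
\begin{enumerate}
\item[(i)] We have $\dim\End\Sp(\lambda)\geq\sum_\nu(c^\nu_{\sigma\tau})^2$.
\item[(ii)] We have $\End\Sp(\lambda)=\k$ if and only if $\sigma$ or $\tau$ is empty.
\item[(iii)] If two partitions $\nu$ with $c^\nu_{\sigma\tau}\neq0$ have different $2$-cores, then $\Sp(\lambda)$ is decomposable.
\end{enumerate}
\end{Corollary}

\begin{proof}
The module $\Delta(\sigma')\otimes\nabla(\tau')$ is defined over $\mathbb Z$ and has character $\sum c^\nu_{\sigma\tau}\chi(\nu')$. Comparison with characteristic $0$ gives (i), and the linkage principle gives (iii). If $\sigma$ and $\tau$ are non-empty, then the distinct partitions $\sigma+\tau$ and $\sigma\cup\tau$ both contribute to (i). If one is empty, we have a Weyl module or an induced module, whose endomorphisms are scalars.
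\end{proof}

Every pair of partitions is the $2$-quotient of a $2$-separated partition. So the conclusion of Corollary~\ref{cor.quot} cannot be extended to any other $2$-quotient, and in a Rouquier block its hypothesis is necessary as well as sufficient.

\section{The partitions $(a,m-1,\ldots,2,1^b)$}\label{sec.family}

\subsection{An upper bound}

Until Theorem~\ref{thm.family}, we assume that $m\geq3$, $a-m$ is odd and $b$ is even. Thus, for some $u,v\geq1$,
\[
\lambda=(m-1+2u,m-1,\ldots,2,1^{2v}),\qquad\lambda'=(m-1+2v,m-1,\ldots,2,1^{2u}).
\]
Put $S=\Sp(\lambda)$ and $r=|\lambda|$. Let $j$ be the residue of $m$ and $i$ the other residue. For $c,d\geq0$ put
\[
Z(c,d)=\Sp(m+2c,m-1,\ldots,2,1^{2d+1}).
\]
By Theorem~\ref{thm.sep}, this module corresponds to $\Lambda^cE\otimes\Lambda^dE$. That tensor product is tilting, so dimensions of homomorphism spaces are inner products of characters. Hence
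\begin{equation}\label{eq.homZ}
\dim\Hom(Z(c,d),Z(c',d'))=1+\min(c,d,c',d')\qquad(c+d=c'+d').
\end{equation}

The removable $j$-nodes of $\lambda$ are the highest and the lowest removable nodes. Let $X$ and $Y$ be the Specht modules obtained by removing them, respectively. With $P=e_jS$ we have an exact sequence
\[
0\to X\to P\to Y\to0,
\]
in which $X=\Sp(\lambda)_1$. Put $Z=Z(u-1,v-1)$ and $W=e_jP$. The branching rules give
\[
e_jX\cong e_jY\cong Z,\qquad f_iX\cong Z(u-1,v),\qquad f_iY\cong Z(u,v-1).
\]
They also show that $X$ is a submodule of $f_jZ$, that $Y$ is a quotient of $f_jZ$, and that $X$ is a quotient of $e_iZ(u-1,v)$.

For $\theta\in\End S$, let $\bar\theta$ be the composite $X\to P\xrightarrow{e_j\theta}P\to Y$. Let $K$ be the ideal of those $\theta$ that vanish on $W$. It does not contain the identity.

\begin{Lemma}\label{lem.upper}
If $f_i(\bar\theta)=0$, then $\theta$ is a scalar. Consequently $\dim\End S\leq1+\min(u,v)$.
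\end{Lemma}

\begin{proof}
If $f_i(\bar\theta)=0$, then by adjunction $\bar\theta$ kills the image of every map $e_iZ(u-1,v)\to X$. So $\bar\theta=0$, which means that $\theta$ preserves $X$. By Proposition~\ref{prop.rigid}, $\theta$ is a scalar. Finally, $\Hom(f_iX,f_iY)$ has dimension $\min(u,v)$ by \eqref{eq.homZ}.
\end{proof}

\subsection{Constructing endomorphisms}

We use the flattening of \cite[\S4.1]{GH}. Put
\[
\alpha=(m-1+2v,m-1,\ldots,2,2u),\qquad\beta=(m-1+2u,m-1,\ldots,2,2v).
\]
Let $\pi\colon M(\lambda')\to M(\alpha)$ be the surjection $\mathbf i\mapsto\min(\mathbf i,m)$. Let $\iota\colon M(\beta)\to M(\lambda)$ be the transpose of the analogous surjection $M(\lambda)\to M(\beta)$. The map $\iota$ is injective and its image contains every polytabloid.

\begin{Lemma}\label{lem.flat}
Let $h\in\mathcal D$ have weight $(\alpha,\beta)$. Suppose that $h$ is killed by $R^{(s)}_{k,k+1}$ and $C^{(s)}_{k,k+1}$ for $k\leq m-2$ and all $s\geq1$, and also for $k=m-1$ and $s=1$. Then $\tilde h=\iota\circ h\circ\pi$ is maximal.
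\end{Lemma}

\begin{proof}
We have $\tilde h[A]=h[\bar A]$, where $\bar A$ is obtained from $A$ by adding together the rows from the $m$th onwards, and likewise the columns. For the listed pairs $(k,s)$, Vandermonde's identity gives $(R^{(s)}_{k,k+1}\tilde h)[A]=(R^{(s)}_{k,k+1}h)[\bar A]=0$. For $k\geq m-1$ only $s=1$ needs checking, since $\lambda'_{k+1}\leq1$. For $k\geq m$ the coefficient at $A$ is $\sum_la_{kl}h[\bar A]=2h[\bar A]=0$. The same argument applies to columns.
\end{proof}

The formula in the next proof is modelled on the familiar construction of Frobenius splittings from products of minors.

\begin{Lemma}\label{lem.lower}
We have $\dim K=\min(u,v)$ and $\End S=\k\oplus K$.
\end{Lemma}

\begin{proof}
We work with $m\times m$ matrices. Let $d_l$ be the minor of $(x_{kk'})$ on the last $l$ rows and columns. It is fixed by the unitriangular subgroups of $\GL_m\times\GL_m$. Put $g=d_2d_3\cdots d_{m-2}\cdot d_m$, so that $g=d_3$ when $m=3$. Let $J$ be the matrix with all entries $1$. There are $\min(u,v)$ matrices $B$ of non-negative integers with row sums $(v,0,\ldots,0,u-1)$ and column sums $(u,0,\ldots,0,v-1)$. For each of them define
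\[
h_B=g\cdot y^{(J+2B)}.
\]
The row and column degrees of $g$ are $(1,1,2,\ldots,m-2,m-2)$, so $h_B$ has weight $(\alpha,\beta)$.

Every entry of $J+2B$ is odd, so $y^{(J+2B)}$ is killed by all raising operators with $s=1$. Rows and columns $2,\ldots,m-1$ of $J+2B$ consist of ones. So for $k\leq m-2$ only terms with all $t_l\leq1$ contribute to $R^{(s)}_{k,k+1}y^{(J+2B)}$, and these vanish for the same reason. The same holds for columns. Contraction by $g$ commutes with these operators. By Lemmas~\ref{lem.flat} and~\ref{lem.GH}, $h_B$ defines an endomorphism $\theta_B$ of $S$.

Choose a term order in which the leading term of each minor is its antidiagonal. The antidiagonals of the $d_l$ are disjoint, so the leading term $x^{A_1}$ of $g$ is square-free. The least term of $h_B$ is therefore $y^{(J+2B-A_1)}$. It follows that the $\theta_B$ are linearly independent.

It remains to show that $\theta_B\in K$. We have $d_m^2=\sum_{\gamma\in\Sy_m}\prod_kx_{k,\gamma(k)}^2$, and the second row of $J+2B$ consists of ones. Hence $d_mh_B=0$. Let $\omega\in\k\Sy_r$ be the sum of the elements of $\Sy_m$. The $(\mathbf j,\mathbf i)$ entry of $h_B\circ\omega$ is the contraction of $h_B$ by
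\[
\det\bigl(x_{\mathbf i(k),\mathbf j(l)}\bigr)_{k,l\leq m}\ \prod_{k>m}x_{\mathbf i(k),\mathbf j(k)} .
\]
The determinant is $0$ or $d_m$, so this entry is zero. Thus $\omega$ annihilates $\theta_B(S)$, and in particular the $\k\Sy_{r-2}$-submodule $\theta_B(W)$ of $W$.

Now $W$ lies in the block with core $\delta_m$, so each of its composition factors $D^\mu$ has $\ell(\mu)\geq m$. The column sum of a $\mu$-tableau acts non-trivially on $D^\mu$ \cite[\S\S4, 11]{J}. This column sum is a multiple of $\omega$ when $1,\ldots,m$ lie in the first column. So $\omega$ annihilates no composition factor of $W$, and $\theta_B(W)=0$. The result now follows from Lemma~\ref{lem.upper}.
\end{proof}

\subsection{The multiplication}

We now use the sum of all transpositions, acting on induced and restricted modules as in \cite{EM}. Recall the endomorphism $\xi$ of $f_jW$ from \S\ref{sub.sym}.

\begin{Lemma}\label{lem.dot}
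The endomorphism $f_i(\xi^2)$ of $f_if_jW$ is zero.
\end{Lemma}

\begin{proof}
Let $\dim V=m+1$. We first show that $L_{r-1}$ acts as the scalar $j$ on $e_je_i\pr_mV^{\otimes r}$. This space is a simultaneous generalised eigenspace of $L_{r-1}$ and $L_r$ in
\[
(\pr_mV^{\otimes(r-2)})\otimes V\otimes V=\St\otimes T^F\otimes V\otimes V,
\]
where $T$ is as in \eqref{eq.T} for degree $r-2$. Each of the two operators acts as $\sum E_{kl}\otimes E_{lk}$ between one factor $V$ and the factors preceding it. The Lie algebra acts trivially on $T^F$. So the eigenspace is $T^F\otimes H$ for a summand $H$ of $\St\otimes V\otimes V$ of type $0$, and the operators act through $G$-endomorphisms of $H$. The type $0$ component of $\St\otimes V\otimes V$ has character $\chi(\delta+(2,0,\ldots,0))$, so it is the simple module $\St\otimes V^F$. The claim follows from Schur's lemma.

Since $S$ embeds in $M(\beta)$, the module $W$ embeds in a sum of copies of $(\k^m)^{\otimes(r-2)}$. Hence $N=\pr_m\Ind_{\Sy_{r-2}\times\Sy_2}^{\Sy_r}(W\boxtimes\k)$ embeds in a sum of copies of $\pr_mV^{\otimes r}$. The module $f_if_jW$ is a summand of $\pr_m\Ind_{\Sy_{r-2}}^{\Sy_r}W$, which is an extension of $N$ by $N$. Therefore $(L_{r-1}-j)^2$ kills $e_je_if_if_jW$.

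Let $\epsilon$ be the idempotent in the algebra generated by $L_{r-1}$ and $L_r$ that belongs to the eigenvalues $(j,i)$. Then $f_if_jW$ is generated by the elements $\epsilon\otimes z$ with $z\in W$. These lie in $e_je_if_if_jW$, and on them $f_i(\xi^2)$ agrees with left multiplication by $(L_{r-1}-j)^2$.
\end{proof}

\begin{Lemma}\label{lem.square}
We have $K^2=0$.
\end{Lemma}

\begin{proof}
The two adjunctions give a counit $f_jW=f_je_jP\to P$ and a unit $P\to f_jW$. Let $P_0$ be the image of the counit and $P_1$ the kernel of the unit, and let $\phi\in\End(f_jW)$ be their composite. As $Y$ is a quotient of $f_jZ$, the counit of $Y$ is onto, and so $P_0$ maps onto $Y$. As $X$ is a submodule of $f_jZ$, the unit of $X$ is injective, and so $P_1\cap X=0$. Hence
\begin{equation}\label{eq.dims}
\dim f_iP_1\leq\dim f_iY\leq\dim f_iP_0 .
\end{equation}

Let $\zeta$ be the sum of the transpositions of $\Sy_{r-1}$, minus its eigenvalue on the block of $P$. It is central and kills the Specht modules in that block, so $\zeta^2P=0$. The module $W$ is the reduction of a $2$-adic lattice whose character is twice that of the Specht module $Z$. The sum of the transpositions of $\Sy_{r-2}$ therefore acts on $W$ as a scalar, and so $\zeta$ acts on $f_jW$ as $\xi$. The character of the induced lattice has $m+1$ distinct constituents, so $\xi^{m+1}=0$.

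Since $e_jW=0$, it now follows from \eqref{eq.CR} that $\End(f_jW)$ is free over $\k[\xi]/(\xi^{m+1})$. We have $\xi^2\phi=0$, because $\phi$ factors through $P$. Thus $\phi$ is divisible by $\xi^{m-1}$. As $m\geq3$, Lemma~\ref{lem.dot} gives $f_i(\phi)=0$, that is, $f_iP_0\subseteq f_iP_1$. By \eqref{eq.dims} these two submodules are equal.

Let $\theta\in K$. By naturality, $e_j\theta$ kills $P_0$ and has image in $P_1$. So for $\theta,\theta'\in K$ we have $f_ie_j(\theta\theta')=0$. By Lemma~\ref{lem.upper}, $\theta\theta'$ is a scalar. It lies in $K$, so it is zero.
\end{proof}

\begin{Theorem}\label{thm.family}
Let $\lambda=(a,m-1,\ldots,2,1^b)$ with $a\geq m\geq2$ and $b\geq1$. Put $u=\lfloor(a-m+1)/2\rfloor$, $v=\lfloor b/2\rfloor$ and $d=\min(u,v)$.
\begin{enumerate}
\item[(i)] If $a-m\equiv b\pmod2$, then $\End\Sp(\lambda)=\k$.
\item[(ii)] Suppose that $a-m$ is even and $b$ is odd, or that $m=2$, $a$ is odd and $b$ is even. Then, for $\dim E\geq u+v$,
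\[
\End\Sp(\lambda)\cong\End_{\GL(E)}(\Lambda^uE\otimes\Lambda^vE),
\]
which has dimension $d+1$. The module $\Sp(\lambda)$ is indecomposable if and only if $u\equiv v$ modulo the least power of $2$ greater than $d$.
\item[(iii)] If $m\geq3$, $a-m$ is odd and $b$ is even, then
\[
\End\Sp(\lambda)\cong\k[t_1,\ldots,t_d]/(t_1,\ldots,t_d)^2,
\]
and $\Sp(\lambda)$ is indecomposable.
\end{enumerate}
\end{Theorem}

\begin{proof}
Part (i) is the theorem of \cite{GH}, recovered in Remark~\ref{rem.GH}. Part (iii) follows from Lemmas~\ref{lem.lower} and~\ref{lem.square}.

The modules in part (ii) are those studied in \cite{M,DG}. Here $\lambda$ is $\lambda(m;(u),(v))$ in the first case and $\lambda(1;(u),(v))$ in the second. Theorem~\ref{thm.sep} gives the algebra, and its dimension is found as in \eqref{eq.homZ}. The algebra is symmetric in $u,v$ and independent of $m$, and it is $\k$ if $d=0$. So it remains to consider the hook $(2u+1,1^{2v})$ with $u\geq v\geq1$. By \cite[Theorem 4.5]{M}, its Specht module is indecomposable if and only if $2u-2v\equiv0\pmod{2^L}$, where $2^{L-1}\leq2v<2^L$. This is the stated condition.
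\end{proof}

\end{document}
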